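# Equilibrium Interview Selection for Stable Matching in Large Random Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Before a residency match is run, each of $n$ doctors must choose $k$ hospitals at which to interview. For a random market with public ratings, private values and interview values, Cole and Jangir (2025) gave a distributed strategy that is an $O(\sqrt{\ln k/k})$-Nash equilibrium. Their guarantee excludes the lowest-rated agents and assumes that hospitals are not strategic. *Can the error, the exclusion and the assumption all be removed?*

We show that, in a large market, they can. For every $k\le c\ln^2 n$ there is a distributed strategy that is an $n^{-\Omega(1)}$-Nash equilibrium for every doctor and every hospital. Each agent, including the bottommost, has expected loss $O(1/\sqrt k)$ and non-match probability $e^{-\Omega(\sqrt k)}$. Both rates are optimal. In the large-market limit, every equilibrium has these properties, and doctors interview only within $O(1/\sqrt k)$ of their own rating. We also give an explicit $O(1/\sqrt k)$-Nash strategy with non-match probability $e^{-\Omega(k)}$ for agents whose ratings are bounded away from zero.

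## 1 Introduction

A doctor entering a residency match can afford only a few interviews, and she can be matched only where she has interviewed. She would like to aim high, but her chances depend on where everyone else applies. What advice could be given to all the doctors at once that none of them would want to ignore?

Cole and Jangir [CJ25] studied this question for the deferred acceptance (DA) algorithm [GS62], in a model due to Lee [Lee16] and Allman and Ashlagi [AA23]. They advise each doctor to pick her $k=O(\ln n)$ favorites among the hospitals rated within $O(\sqrt{\ln k/k})$ of herself. Their theorem for the residency setting says that this is an $\epsilon$-Nash equilibrium with $\epsilon=O(\sqrt{\ln k/k})$, and that non-match probabilities are $\exp(-\Omega(\sqrt{k\ln k}))$.

That theorem has three limitations. The error $\epsilon$ does not shrink as the market grows. The hospitals are assumed to be truthful. And nothing is guaranteed for the bottommost agents, whose outcome is left as an open problem.

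We obtain the following results, for any fixed hospital capacity.

- For $1\le k\le c\ln^2n$, there is a distributed strategy with $\epsilon=n^{-\Omega(1)}$ for all agents on both sides. Every agent has expected loss $O(1/\sqrt k)$ and non-match probability $e^{-\Omega(\sqrt k)}$.
- In the large-market limit with $k$ large, every equilibrium uses a cone of width $O(1/\sqrt k)$, and every agent's non-match probability is $e^{-\Theta(\sqrt k)}$. So the smaller non-match probability of [CJ25] is incompatible with equilibrium.
- If $\epsilon=O(1/\sqrt k)$ is acceptable, an explicit strategy gives non-match probability $e^{-\Omega(k\omega)}$ to all agents rated above a chosen threshold $\omega$. Taking $\omega=\sqrt{\ln k/k}$ recovers the rate of [CJ25] with a smaller $\epsilon$, valid for all doctors. Taking $\omega$ constant gives $e^{-\Omega(k)}$.
- No strategy achieves average loss $o(1/\sqrt k)$. No strategy of the type we consider leaves fewer than an $e^{-O(\sqrt k)}$ fraction of all doctors unmatched.

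### 1.1 Related Work

Lee [Lee16] introduced utilities built from public ratings and private values. Agarwal and Cole [AC23] analyzed them using truncated runs of DA, and [CJ25] extended that method to interviews. We do not use truncated runs, but Claim 4.2 is a continuous form of their surplus count.

Allman and Ashlagi [AA23] added interview values to the model. For fixed $k$, they state $O(1/\sqrt k)$-Bayes-Nash equilibria with an $e^{-\Omega(\sqrt k)}$ fraction of positions unfilled. In one of these, agents interview within narrow rating windows. Cole and Jangir report an error in a key proof of that paper. We do not rely on it, and Theorem 3.1 goes beyond its statements, since our $\epsilon$ vanishes for fixed $k$. Beyhaghi, Saban and Tardos [BST17] found equilibria for short lists in a large-market approximation with two tiers. Other work designs interviews or signals with the aim of reaching a stable outcome [ACRS25, AASY25, BGR26].

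For uniformly random preferences, the scales $\sqrt k$ and $e^{-\sqrt k}$ were found by Kanoria, Min and Qian [KMQ20]. That regime ends near $k=\ln^2n$, where perfect stable matchings appear [PS25].

Our limit market is Arnosti's Poisson model [Arn22] with a continuum of hospitals, and Lemma 4.1 is a quantitative version of his uniqueness theorem. Comparing applications by their marginal values follows Chade and Smith [CS06]. First-moment counts of stable matchings go back to Knuth and Pittel [Pit89]. Our treatment of hospital incentives follows the idea of Immorlica and Mahdian [IM05] and Kojima and Pathak [KP09] that rejection chains rarely return.

**Roadmap.** Section 2 gives the model and Section 3 the results. Section 4 introduces the limit market, determines the shape of its equilibria, and deduces the theorems. Section 5 lists what remains open. The appendix proves the existence lemma and the passage to finite markets.

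## 2 Model

### 2.1 The Residency Setting

There are $n$ doctors and $n/\kappa$ hospitals, each with $\kappa$ positions. Doctor $d$ has utility $r(h)+v(d,h)+\iota(d,h)$ for hospital $h$, and $h$ has utility $r(d)+\iota(h,d)$ for $d$. The public ratings $r$, private values $v$ and interview values $\iota$ are independent and uniform on $[0,1]$. Being unmatched is worth $0$, as is an empty position, and a hospital adds its utilities over its positions.

Knowing all the ratings and her own private values, each doctor chooses up to $k$ hospitals. The interviews reveal the values $\iota$. Each agent then submits a list of its interview partners, and doctor-proposing DA is run.

A doctor's *loss* is $r(d)+2$ minus her utility. A hospital's loss is $r(h)+1$ minus its utility per position. A hospital's *non-match probability* is the probability that it is not full.

The ratings are *typical* if every interval $I$ contains $|I|n\pm n^{3/5}$ doctors and $|I|n/\kappa\pm n^{3/5}$ hospitals. By Hoeffding's inequality and a union bound, this fails with probability $\exp(-n^{\Omega(1)})$. All our guarantees hold conditionally on any typical ratings.

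A strategy is *$\epsilon$-Nash* for an agent if no unilateral change raises that agent's expected utility by more than $\epsilon$. A doctor may change her interviews and her list. A hospital may change its list.

**Cell strategies.** Split $[0,1]$ into $N=\lceil n^{1/100}\rceil$ equal *cells*. In a *cell strategy*, a doctor draws a $k$-tuple of cells from a distribution that depends only on her own cell. If a cell occurs $j$ times, she interviews at the $j$ hospitals in it for which her private values are highest. Everyone then lists all their interview partners truthfully. No communication among doctors is needed.

### 2.2 The Deferred Acceptance Algorithm

In DA, unmatched doctors propose down their lists, and each hospital holds the best $\kappa$ proposals it has received. The outcome is stable, and the set of proposals made does not depend on the order of processing.

**Observation 2.1.** *Adding a doctor, or replacing one hospital's list by the empty list, can only enlarge the set of proposals made by the original doctors.*

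This follows by induction over the rejections in the original run. If all proposals so far also occur in the new run, then so does the next rejection.

## 3 Results

Throughout, $\kappa$ is fixed, $n$ is sufficiently large, and the ratings are typical. The positive constants $c,C,c_0,C_0,k_0$ depend only on $\kappa$, and $c,C$ may change from line to line.

**Theorem 3.1.** *For every $1\le k\le c_0\ln^2n$ there is a cell strategy with the following properties.*

1. *It is $n^{-1/200}$-Nash for every doctor and every hospital.*
2. *Every interview satisfies $|r(d)-r(h)|\le C/\sqrt k$.*
3. *Every doctor and every hospital has expected loss at most $C/\sqrt k$ and non-match probability at most $Ce^{-c\sqrt k}$.*

The next theorem concerns the limit market, defined in Section 4.1. It shows that the narrow cone is forced by the incentives.

**Theorem 3.2.** *Let $k\ge k_0$. In every $k^{-3}$-equilibrium of the limit market, each doctor interviews only within $C/\sqrt k$ of her rating. Every doctor and every hospital has expected loss at most $C/\sqrt k$, and non-match probability between $e^{-C\sqrt k}$ and $e^{-c\sqrt k}$.*

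For the explicit strategy, put $\eta=k^{-1/2}$ and $\xi_\ell(t)=\ell^{1/2}(\ell+|t|)^{-3/2}$.

**Theorem 3.3.** *Let $k\le c_0\ln n$ and $C_0/\sqrt k\le\omega\le1$. Suppose each doctor draws her $k$ cells independently, choosing a cell at distance $t$ from her own with probability proportional to $\xi_\eta(t)+\xi_\omega(t)$.*

*This strategy is $(C/\sqrt k)$-Nash for every doctor and $n^{-1/200}$-Nash for every hospital. Every doctor has expected loss at most $C/\sqrt k$ and non-match probability at most $Ce^{-c\sqrt k}$. Every doctor and hospital rated at least $\omega$ has non-match probability at most $Ce^{-ck\omega}$.*

**Theorem 3.4.**

1. *However $k$ interviews per doctor are chosen in advance, the doctors' average expected loss plus the hospitals' average expected loss is at least $1/(2\sqrt k)$.*
2. *Let $k\le c_0\ln^2n$. Under any cell strategy, with probability at least $1-n^{-9}$, at least $e^{-C\sqrt k}n$ doctors are unmatched. In the limit market, every profile leaves at least an $e^{-C\sqrt k}$ fraction unmatched.*

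## 4 The Analyses

### 4.1 Overview and the Limit Market

A fixed-point argument gives an equilibrium of the limit market but says nothing about its quality. The main step is to show that every equilibrium is good. We prove that if all interviews lie within distance $w\gg\eta$ of the diagonal, then they lie within a much smaller distance, so $w=O(\eta)$. We then show that the finite market tracks the limit.

Write $\langle t\rangle=\min\{1,\max\{0,t\}\}$. An interview's *value* is the doctor's utility minus $2$. Its *score* is the hospital's utility minus $1$. Let $u_d$ be the value of $d$'s match, or $-2$ if she has none. The *cutoff* $\chi_h$ is the lowest score held by $h$, or $-2$ if $h$ is not full.

In the limit market, doctors are points $x\in[0,1]$ and hospitals are points $y\in[0,1]$. An interview has value $y-e$ and score $x-e'$, where $e,e'$ are independent and uniform on $[0,1]$.

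A *profile* is a bounded measurable function $\sigma(x,\mathbf y)$ that is, for each $x$, a probability density over portfolios $\mathbf y\in[0,1]^k$. The pair $(x,\mathbf y)$ is *used* if $\sigma(x,\mathbf y)>0$. Let $\alpha(x,\cdot)$ be the sum of the $k$ marginal densities. The *load* is $D=\sup_y\int\alpha(x,y)\,dx$, so $D\ge k$. A cell strategy defines a profile that is constant on products of cells.

**Hospitals.** A *state* is a bounded measurable function $\lambda(x,y)\ge0$. In state $\lambda$, hospital $y$ receives a Poisson process of proposals with intensity $\kappa\lambda(x,y)\,dx$. Put
$$g(z)=\Pr[\mathrm{Poi}(\kappa z)<\kappa],\qquad f(z)=\int_0^zg=\tfrac1\kappa\,\mathbb E\min\{\mathrm{Poi}(\kappa z),\kappa\},$$
$$\bar\lambda(y)=\int\lambda(x,y)\,dx,\qquad \Lambda_y(s)=\int\langle x-s\rangle\lambda(x,y)\,dx,\qquad A_y(s)=g(\Lambda_y(s)).$$
For $s>-2$, $A_y(s)$ is the probability that $y$'s cutoff is below $s$. Hospital $y$ accepts doctor $x$ with probability
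$$p(x,y)=\int_{x-1}^xA_y(s)\,ds,$$
which is nondecreasing and 1-Lipschitz in $x$. The hospital's non-match probability is $g(\bar\lambda(y))$, and its expected loss is at most $\int_{-1}^yA_y$. We use the elementary bounds
$$e^{-\kappa z}\le1-f(z)\le g(z)\le2e^{-z/2},\qquad 1-g(z)\le z,\qquad \max\{1,z\}\,|g'(z)|\le\kappa .$$
The third inequality comes from $g(z)\le\min\{1,\,2^\kappa\,\mathbb E2^{-\mathrm{Poi}(\kappa z)}\}$.

**Doctors.** A doctor $x$ with portfolio $\mathbf y$ receives, independently for each $i$ and with probability $p_i=p(x,y_i)$, an *offer* of value $y_i-e_i$. Let $u$ be her best offer, or $-2$ if she has none. For $s\ge-2$,
$$F(s)=\Pr[u\le s]=\prod_i\bigl(1-p_i\langle y_i-s\rangle\bigr).$$
Define $u_{-i}$ and $F_{-i}$ by omitting interview $i$. Put $V(x,\mathbf y)=\mathbb Eu$ and $W(x)=\sup_{\mathbf y}V(x,\mathbf y)$. The function $W$ is nondecreasing. We write $u_x$ for $u$ when $\mathbf y$ is drawn from $\sigma(x,\cdot)$, and $\mu_\lambda(x)=\Pr[u_x>-2]$.

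The doctor proposes to $y_i$ with probability $q_i=\int_{y_i-1}^{y_i}F_{-i}$. These proposals generate the state
$$\Phi(\lambda)(x,y)=\sum_i\int\sigma(x,\mathbf y)\,q_i\,d\mathbf y_{-i}\Big|_{y_i=y}.$$
The map $\Phi$ is monotone, and $\mu_\lambda$ decreases as $\lambda$ increases. Integrating $g(\Lambda_y)\,d\Lambda_y$ over scores gives the first two relations below. The third holds because a doctor with offers takes exactly one.
$$\int p\lambda\,dx=f(\bar\lambda(y)),\qquad f(\Lambda_y(s))\le\int_{x>s}p\lambda\,dx,\qquad\int p\,\Phi(\lambda)\,dy=\mu_\lambda(x).\tag{1}$$

**Lemma 4.1.** *The map $\Phi$ has a unique fixed point $\lambda$. Let $L=\sup\bar\lambda$, and let $\lambda'$ be a state with $\|\lambda'-\Phi(\lambda')\|_1\le\delta$. Put $\Delta(y)=\min\{1,\int|\lambda'-\lambda|\,dx\}$. Then*
$$\int\Delta\le2\delta e^{\kappa(L+1)},\qquad |A'_y(s)-A_y(s)|\le\kappa\Delta(y).$$

*Proof.* Iterating $\Phi$ from $0$ gives an increasing sequence bounded by $\alpha$, and its limit is a fixed point $\lambda$. Let $\lambda^+=\max\{\lambda,\lambda'\}$ and $\lambda^-=\min\{\lambda,\lambda'\}$. By monotonicity, $\lambda^+\le\Phi(\lambda^+)+|\lambda'-\Phi(\lambda')|$. Hence, by (1),
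$$\int f(\bar\lambda^+)\le\int\mu_{\lambda^+}+\delta\le\int\mu_\lambda+\delta=\int f(\bar\lambda)+\delta .$$
Symmetrically, $\int f(\bar\lambda^-)\ge\int f(\bar\lambda)-\delta$. Since $f(\bar\lambda^+)-f(\bar\lambda^-)\ge g(L+1)\Delta$, the first bound follows. The second uses $|g'|\le\kappa$. Taking $\delta=0$ gives uniqueness. ∎

The *outcome* of a profile is its fixed point. The profile is an *$\epsilon$-equilibrium* if, in its outcome, $V(x,\mathbf y)\ge W(x)-\epsilon$ for every used pair. By (1), the mass of unmatched doctors equals the mass of empty positions. Call it $U$:
$$U=\int(1-\mu_\lambda)=\int\bigl(1-f(\bar\lambda)\bigr).$$

**Claim 4.2.** *In the outcome of any profile, for $0\le z\le s\le1$,*
$$\int_z^1A_y(s)\,dy\ge s-z,\qquad\int_z^1\Pr[u_x\le s]\,dx\ge s-z.$$
*Also, $\int_0^1\mathbb E\phi(u_x)\,dx\le\int_0^1\phi$ for every nondecreasing $\phi$ with $\phi(-2)=0$.*

*Proof.* We have $A_y(s)\ge1-f(\Lambda_y(s))$, and $\int f(\Lambda_y(s))\,dy\le1-s$ by (1). This gives the first bound. A doctor's value is at most her hospital's rating, and matches at $y$ have density $f(\bar\lambda(y))\le1$. This gives the last bound. The second is the case in which $\phi$ is the indicator of $(s,\infty)$. ∎

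### 4.2 The Shape of Every Equilibrium: Proof of Theorem 3.2

Fix an $\epsilon$-equilibrium and a used pair $(x,\mathbf y)$. The expected gain from an extra offer at $y$ is
$$G(y)=\mathbb E(y-e-u)_+=\int_{-2}^1F(s)\langle y-s\rangle\,ds .$$
Define $G_{-i}\ge G$ in the same way from $u_{-i}$. The *marginal value* of interview $i$ is $m_i=p_iG_{-i}(y_i)$. Put
$$\gamma=\sum_im_i,\qquad M=\gamma/k+\epsilon,\qquad\Pi=\sum_ip_i,\qquad P=1-F(-2).$$
For $-2\le s\le y$ we have $y-s\le3$, and so
$$G(y)\ge F(s)(y-s)^2/4.\tag{2}$$

**Claim 4.3.**

(a) *For all $i$ and $y$, $p(x,y)G_{-i}(y)\le m_i+\epsilon$. Hence $p(x,y)G(y)\le M$.*

(b) *For all $i$, $m_i+\epsilon\ge P^2/(6k\Pi)$.*

(c) *For $0\le z<x$ and $\ell>0$, $\Pr[u\le z-\ell]\le8M/(\ell(x-z)^2)$.*

(d) *Suppose $\Pr[|u-x|\le\ell]\ge\frac12$. Then*
$$F(s)\le F_{-i}(s)\le3e^{-(x-s)/(24\ell)},\qquad G_{-i}(y)\le C\ell^2e^{-(x-y)/(24\ell)},\qquad\gamma\le72\ell+\mathbb E(u-x)_+.$$

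*Proof.* (a) Replacing $y_i$ by $y$ gains at most $\epsilon$. Then average over $i$.

(b) Average (a) over $y=y_1,\dots,y_k$ to get
$$k(m_i+\epsilon)\ge\int F(s)\sum_jp_j\langle y_j-s\rangle\,ds\ge\int F(1-F).$$
The function $F$ is $\Pi$-Lipschitz and rises from $1-P$ to $1$. So the last integral is at least $P^2/(6\Pi)$.

(c) We may assume $z-\ell\ge-2$. Integrating Claim 4.2 over $s\in[z,x]$ gives $\int_z^1p(x,y)\,dy\ge(x-z)^2/2$. By (a) and (2), $F(z-\ell)\,p(x,y)\le4M/(y-z+\ell)^2$ for $y\ge z$. Integrate this over $y$.

(d) Let $Z_s$ be the number of offers above $s$. We show that $\Pr[Z_s\le1]\le3e^{-(x-s)/(24\ell)}$, which is trivial unless $-2\le s<x-\ell$. In that case the hypothesis gives $2\ell\sum_{y_j\ge x-\ell}p_j\ge\frac12$, so
$$\mathbb EZ_s\ge\frac{\langle x-\ell-s\rangle}{4\ell}\ge\frac{x-\ell-s}{12\ell}.$$
Now use $\Pr[Z_s\le1]\le2\,\mathbb E2^{-Z_s}\le2e^{-\mathbb EZ_s/2}$. The three conclusions follow because $F_{-i}(s)\le\Pr[Z_s\le1]$ and $\gamma=\int\Pr[Z_s=1]\,ds$. ∎

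**Claim 4.4.** *Let $\ell\le\frac12$. Suppose no doctor above $y+\ell$ interviews at $y$, and $p(x_0,y)\le\ell$ for some $x_0\ge y-\ell$. Then $\bar\lambda(y)\ge1/(8\ell)$, and $A_y(s)\le3e^{-(y-s)/(32\ell)}$ for $s\ge-1$.*

*Proof.* Let $a=y-3\ell$. Since $p(x_0,y)\ge2\ell A_y(a)$, we have $A_y(a)\le\frac12$, and so $\Lambda_y(a)\ge\frac12$. Also $\Lambda_y(a)\le4\ell\int_{x>a}\lambda\,dx$, so this integral is at least $1/(8\ell)$. Hence $\Lambda_y(s)\ge(a-s)/(16\ell)$ for $-1\le s\le a$. Apply $g(z)\le2e^{-z/2}$. For $s>a$ the bound is trivial. ∎

Now let $\epsilon=k^{-3}$. We choose a large constant $K$, and then $k_0$ large in terms of $K$. The constants in Steps 1–7 do not depend on $K$.

The *range* of the equilibrium is the supremum of $|y_i-x|$ over used pairs. Put
$$b=\sup_yp(0,y),\qquad w=\max\{K\eta,\ \text{range},\ b\},\qquad\rho=w/\eta,\qquad t_0=w\rho^{-1/3},\qquad t=w\rho^{-1/6}.$$
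Then $w\le1$, $\rho\ge K$, $t^2=t_0w$, and $\eta\le t_0\le t\le k^{-1/12}$. We will show that the range and $b$ are both less than $w$.

**Step 1: doctors with $x\ge t_0$ rarely fall far below $x$.** Let $\ell=w+\gamma/200$. We have $M\le(\gamma+w)/k$ and $t_0\le w/2$. So Claim 4.3(c), with $z=x-t_0$, gives
$$\Pr[u\le x-\ell]\le\frac{1600}{kt_0^2}=1600\rho^{-4/3}\le\frac12 .$$
Since $u\le x+w$, part (d) applies and gives $\gamma\le72\ell+w$. Thus $\gamma\le115w$, $\ell\le2w$, and $F(s)\le3e^{-(x-s)/(48w)}$.

Part (c) with $z=x-t_0/2$ now gives $F(x-t_0)\le Cw/(kt_0^3)=C/\rho$. For $s\le x-t_0$, the geometric mean of the two bounds is $F(s)\le C\rho^{-1/2}e^{-(x-s)/(96w)}$. Integrating,
$$\mathbb E(x-a-u)_+\le Ct_0\,e^{-a/(96w)}\qquad(a\ge0).\tag{3}$$

**Step 2: these doctors are concentrated near $x$.** We claim that $W(z)\le z+Ct$ for $z\ge t_0$. This is trivial if $z>1-t$. Otherwise apply Claim 4.2 with $\phi(s)=\min\{(s-z)_+,2w\}$:
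$$\int_z^1\bigl(\mathbb E\phi(u_x)-\phi(x)\bigr)\,dx\le0 .$$
For $x\in[z,z+t]$ we have $u_x\le z+2w$, so the integrand is at least $\mathbb Eu_x-x\ge W(z)-z-t-\epsilon$. For larger $x$ it is at least $-\mathbb E(\min\{x,z+2w\}-u_x)_+$, which by (3) integrates to at least $-Ct_0w=-Ct^2$. The claim follows.

Together with (3), this gives $\mathbb E|u-x|\le C_1t/2$ for every used pair with $x\ge t_0$, for some constant $C_1$. So Claim 4.3(d) holds with $\ell=C_1t$, and $M\le Ct/k$.

**Step 3: marginal values are not too small.** Call a hospital *low* if $y<(C_1+2)t$. If $y$ is not low, let $x_y=y-(C_1+1)t\ge t_0$. This doctor has $F(y-t)\ge\frac12$. By (2) and Claim 4.3(a),
$$p(x_y,y)\le\frac{C}{kt}=Ct\rho^{-5/3}\le t .$$
If $y$ is low, let $x_y=0$, so that $p(x_y,y)\le b\le w$.

In both cases $x_y\ge y-w$. Since $p$ is monotone and 1-Lipschitz in $x$, every used interview has $p_i\le3w$. As $V\le3P-2$, Claim 4.3(b) gives
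$$m_i\ge\frac1{100k^2w}\qquad\text{whenever }V(x,\mathbf y)\ge-\tfrac12 .\tag{4}$$
By Step 2, this applies whenever $x\ge t_0$.

**Step 4: nobody interviews far below.** For $x\ge t_0$, Claim 4.3(d) gives $m_i\le Cwt^2e^{-(x-y_i)/(24C_1t)}$. Compare this with (4), and note that $k^2w^4=\rho^4$. We get
$$x-y_i\le T:=C_2t\ln\rho,$$
where we choose $C_2$ so that $T\ge(C_1+2)t$. The bound is trivial for $x<t_0$. We have $T\le w$ and $T\le Ck^{-1/12}\ln k$.

Claim 4.4 with $\ell=T$ now applies to every hospital that is not low. For these hospitals,
$$p(x,y)\le96\,T\,e^{-(y-x)/(32T)}.\tag{5}$$

**Step 5: the bottom doctors have good options.** We claim that $b\ge c/(kT)$. This is clear if $b>T$, since $T\ge\eta$. Otherwise Claim 4.4 applies to the low hospitals as well, so $U\le2e^{-1/(16T)}$.

On the other hand, a doctor with $x\le1/k$ has every $p_i\le b+1/k\le\frac12$. She is therefore unmatched with probability at least $e^{-2kb-2}$. So
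$$k^{-1}e^{-2kb-2}\le U\le2e^{-1/(16T)}.$$
Since $1/T$ is much larger than $\ln k$, the claim follows.

Doctor $0$ can place all her interviews at a point with $p(0,y)\ge b/2$. Then $F(s)\le e^{-kb|s|/4}$ on $[-2,0]$, so $W(0)\ge-4/(kb)\ge-CT$. By the monotonicity of $W$ and Step 2, every used pair satisfies
$$V(x,\mathbf y)\ge x-CT.\tag{6}$$
In particular, (4) holds for all doctors.

**Step 6: nobody interviews far above.** By (6) and $u\le x+w$, we have $\mathbb E|u-x|\le Cw$. So $G_{-i}(y_i)\le Cw^2$ by Claim 4.3(d). If $y_i$ is not low, (4) and (5) give
$$y_i-x\le T':=C_3T\ln\rho ,$$
where we take $C_3\ge1$. The bound is trivial for low $y_i$. Thus the range is at most $T'$.

Using (6) again, $\mathbb E|u-x|\le CT'$. By Claim 4.3(d), every doctor is unmatched with probability at most $3e^{-c/T'}$. Hence $U\le3e^{-c/T'}$.

**Step 7: the bottom hospitals are in demand.** Choose $y^*$ with $p(0,y^*)\ge b/2$, and consider a used interview with $y_i\le k^{-3}$. The function $G_{-i}$ is nondecreasing and 1-Lipschitz. So Claim 4.3(a) at $y^*$, together with (4), gives
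$$\tfrac b2\,G_{-i}(y_i)\le m_i+2k^{-3}\le2m_i .$$
That is, $p_i\ge b/4$. By (1), $\bar\lambda(y)\le4/b$ for every $y\le k^{-3}$. Therefore
$$k^{-3}e^{-4\kappa/b}\le U\le3e^{-c/T'}.$$
Since $T'\le Ck^{-1/12}\ln^2k$, this yields $b\le CT'$.

**Finishing the proof.** The range and $b$ are both at most $Cw\rho^{-1/6}\ln^2\rho$. For large $K$ this is less than $w$. So $w=K\eta$, and $t,T,T'$ are all $\Theta(\eta)$.

The upper bounds for doctors are (6) and Step 6. For hospitals they follow from Claim 4.4 with $\ell=w$ and $x_0=x_y$, which applies to every $y$.

For the lower bounds, $p_i\le3w$ shows that each doctor is unmatched with probability at least $e^{-C\sqrt k}$. By (4) we have $m_i\ge ck^{-3/2}$, and by Step 6, $G_{-i}(y_i)\le C/k$. Hence $p_i\ge c\eta$, and (1) gives $\bar\lambda(y)\le C\sqrt k$. So $g(\bar\lambda(y))\ge e^{-C\sqrt k}$. This proves Theorem 3.2. ∎

We record a consequence for later use. Since $m_i\le3p_iq_i$, relation (1) gives $D\le3/\inf m_i$ in any profile. Thus, in the setting of Theorem 3.2,
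$$L\le C\sqrt k,\qquad D\le Ck^{3/2}.\tag{7}$$

### 4.3 The Finite Market: Proof of Theorem 3.1

The next two lemmas are proved in the appendix. A *test function* is a 2-Lipschitz map $\psi:[-2,1]\to[-2,2]$.

**Lemma 4.5.** *If $N\ge40k$, some cell strategy is a $(Ck^2/N)$-equilibrium of the limit market.*

**Lemma 4.6.** *Let $k\le\ln^2n$. Consider a cell strategy with load $D$ whose limit outcome satisfies $e^{\kappa(L+1)}\le N$. Put $\zeta=CkD/N$. The following hold in the finite market.*

(a) *For every test function $\psi$, $\mathbb E\psi(u_d)$ is within $\zeta$ of its limit value at $x=r(d)$. Also, $\mathbb E\psi(\chi_h)$ is within $\zeta$ of the average of its limit values over $h$'s cell.*

(b) *No deviation gives doctor $d$ expected value above $W(r(d))+\zeta$.*

(c) *No deviation gains a hospital more than $\zeta$ in expectation.*

Take the strategy from Lemma 4.5. If $k\ge k_0$, it is a $k^{-3}$-equilibrium, so Theorem 3.2 and (7) apply. For small enough $c_0$ we then have $e^{\kappa(L+1)}\le N$.

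If $k<k_0$, some hospital has $\bar\lambda(y)\le k$, so $W(x)+2\ge e^{-\kappa k}$ for all $x$. Hence $P\ge c$, and Claim 4.3(b) gives $m_i\ge c$. Thus $L\le D\le C$. Parts 2 and 3 of the theorem are trivial in this case.

In both cases Lemma 4.6 applies with $\zeta\le Ck^{5/2}/N$. A doctor who follows the strategy has expected value at least $W(r(d))-Ck^2/N-\zeta$. With (b) and (c), this proves part 1.

Part 2 is the bound on the range. Part 3 follows from (a), using the test functions $s$ and $\max\{s,-1\}$ for losses, and $\langle2(s+2)\rangle$ for non-match probabilities. The error $\zeta$ is below $e^{-c\sqrt k}$ when $c_0$ is small. ∎

### 4.4 The Explicit Strategy: Proof of Theorem 3.3

In the limit market, each interview has a density $\xi(x,y)$ within constant factors of $\xi_\eta(x-y)+\xi_\omega(x-y)$. This density is at most $C/\eta$. It changes by a bounded factor when $x$ or $y$ moves by $O(\eta)$. The load is at most $Ck$.

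Write $F_x(s)=\Pr[u_x\le s]$ and $\lambda=k\xi q$, where $q(x,y)$ is the probability that $x$ proposes along an interview at $y$. Then $q$ is nondecreasing and 1-Lipschitz in $y$, and $q(x,y)\ge\int_{y-1}^yF_x$. Also,
$$F_x(s)\le\exp\Bigl(-k\int\xi p\,\langle y-s\rangle\,dy\Bigr),\qquad A_y(s)\le2\exp\Bigl(-\frac k2\int\xi q\,\langle x-s\rangle\,dx\Bigr).\tag{8}$$

**Finding the scale.** Call $S$ *valid* if $F_x(x-\ell)\le4e^{-\ell/S}$ and $A_x(x-\ell)\le4e^{-\ell/S}$ for all $0\le\ell\le x\le1$. Certainly $S=1$ is valid.

Suppose $S$ is valid and $S/2\le\ell\le x$. For $s\in[x-\ell/4,x]$, Claim 4.2 gives $\int_{x-\ell/2}^1A_y(s)\,dy\ge\ell/4$. The hospitals above $x+10\ell$ contribute at most $4Se^{-10\ell/S}\le\ell/8$. Integrate over $s$, and repeat the argument with the two sides exchanged. This gives
$$\int_{x-\ell/2}^{x+10\ell}p(x,y)\,dy\ge\frac{\ell^2}{32},\qquad\int_{y-\ell/2}^{y+10\ell}q(x,y)\,dx\ge\frac{\ell^2}{32},\tag{9}$$
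the second for $S/2\le\ell\le y$. Both integrals are restricted to $[0,1]$.

For $\ell\ge\eta$, we have $\xi\ge c\eta^{1/2}\ell^{-3/2}$ on these intervals. So (8) bounds both $F_x(x-\ell)$ and $A_x(x-\ell)$ by $2\exp(-c(\ell/\eta)^{3/2})$. If $S\ge K\eta$ for a suitable constant $K$, this is at most $4e^{-2\ell/S}$. That bound is trivial for $\ell<S/2$, so $S/2$ is valid. By iteration, $S=K\eta$ is valid. Fix this $S$, and take $C_0$ large compared with $K$.

**Agents away from the bottom.** Put $\Pi(x)=k\int\xi p\,dy$. By (8) and (9) with $\ell=S$, for $x,y\ge S$ and $s\ge-2$,
$$F_x(s)\le Ce^{-c(x-s)/\eta},\qquad A_y(s)\le Ce^{-c(y-s)/\eta},\qquad\bar\lambda(y)\ge c\sqrt k.\tag{10}$$
The first bound also holds with one interview omitted. Taking $\ell=\omega/2$ in (9) gives $\Pi(x),\bar\lambda(y)\ge ck\omega$ for $x,y\ge\omega/2$. This yields the non-match probabilities $Ce^{-ck\omega}$.

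For every doctor, (10) also gives
$$W(x)\le x+S+k\sup_{y\ge x+S}p(x,y)(y-x)^2\le x+C\eta .$$

**The bottom doctors.** It remains to show that $\Pi(x)\ge c\sqrt k$ for $x\le S$. Then $F_x(s)\le\exp(-c\sqrt k\,\langle-s\rangle)$, which gives the loss and non-match bounds.

Suppose first that $\bar\lambda(y^*)\le\sqrt k$ for some $y^*\le S$. For every $y\le S$ we have $q(x,y)\le q(x,y^*)+S$, so $\bar\lambda(y)\le C\sqrt k$. By (10), $q(x,y)\le C\eta e^{-cx/\eta}$ for $x\ge S$. Hence $\Lambda_y(-\eta)\le\int(x+\eta)\lambda\,dx\le C$, and so $p(0,y)\ge\eta A_y(-\eta)\ge c\eta$. Integrating over $y\le S$ gives $\Pi(x)\ge c\sqrt k$.

Otherwise every hospital has $\bar\lambda\ge c\sqrt k$, so $U\le2e^{-c\sqrt k}$. Fix $x\le S$. Every $x'\le1/k$ has $\Pi(x')\le C(\Pi(x)+1)$. If this bound exceeds $k/2$, we are done. If not, then $U\ge k^{-1}e^{-2C(\Pi(x)+1)}$, and again $\Pi(x)\ge c\sqrt k$.

Finally, $L\le D\le Ck$. So Lemma 4.6 applies when $k\le c_0\ln n$, with errors at most $n^{-1/200}\le e^{-k}$. ∎

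### 4.5 Lower Bounds: Proof of Theorem 3.4

For part 1, the rating terms in the two average losses have a nonnegative sum. So the total is at least
$$3-\frac1n\sum_{\text{matched }(d,h)}\bigl(1+\iota(d,h)+\iota(h,d)\bigr)\ \ge\ \eta\Bigl(1-\frac Xn\Bigr),$$
where $X$ counts the interviews with $\iota(d,h)+\iota(h,d)>2-\eta$. Since $\mathbb EX\le nk\eta^2/2=n/2$, the bound follows.

For part 2, let $\lambda$ be any state with $\|\lambda\|_1\le k$ and $\|\lambda-\Phi(\lambda)\|_1\le\delta'$. We show that $U=\int(1-f(\bar\lambda))$ is at least $e^{-C\sqrt k}-\delta'$. For $k<16$, concavity of $f$ gives $U\ge1-f(k)\ge e^{-\kappa k}$.

For $k\ge16$, let $B=\{y:\bar\lambda(y)<\sqrt k\}$, so that $U\ge|B|e^{-\kappa\sqrt k}$. For $y\notin B$,
$$p(0,y)\le\int_0^1g(s\bar\lambda(y))\,ds\le\eta .$$
A doctor with $x\le\eta$ therefore gets no offer from outside $B$ with probability at least $(1-2\eta)^k\ge e^{-4\sqrt k}$. She is then unmatched or matched in $B$. By (1),
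$$\eta e^{-4\sqrt k}\le U+|B|+2\delta' .$$
Combining the two inequalities gives the bound on $U$. The limit statement is the case $\delta'=0$. The finite statement follows from Claim A.1(a) and (b). ∎

## 5 Extensions/Open Problems

**Explicit equilibria.** The strategy in Theorem 3.1 comes from a fixed-point theorem. We do not have a closed form or an efficient algorithm for it. Theorem 3.2 describes all equilibria of the limit market, and we have not classified the exact equilibria of the finite game.

**Other parameter ranges.** Our constants depend on $\kappa$, and Theorem 3.1 stops at $k=c_0\ln^2n$. It would be interesting to allow growing capacities and longer lists.

**Other settings.** We do not treat the school-choice setting of [CJ25]. Their residency guarantee also allows the bottommost doctors to act arbitrarily. We give those doctors the same guarantees as everyone else, but we consider only unilateral deviations.

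## 6 Conclusion

In a large residency market, the choice of interviews can be left to the doctors at only a constant-factor cost in average loss. Their own incentives confine them to a cone of width $O(1/\sqrt k)$. Conservation of matches then protects the agents at the bottom, and the resulting non-match rate is $e^{-\Theta(\sqrt k)}$ throughout the market.

## A The Appendix

### A.1 Proof of Lemma 4.5

For a doctor cell $I$ with top endpoint $x_I$, let the payoff of a tuple $(J_1,\dots,J_k)$ be the average of $V(x_I,\mathbf y)$ over $J_1\times\dots\times J_k$.

These payoffs are continuous in the cell strategy. Indeed, the outcome $\lambda'$ of $\sigma'$ satisfies $\|\lambda'-\Phi_\sigma(\lambda')\|_1\le k\|\sigma'-\sigma\|_1$, and Lemma 4.1 applies. By Kakutani's theorem, some cell strategy uses only tuples of maximum payoff. We show that its acceptance probabilities are nearly constant on hospital cells.

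Fix a used tuple for $I$, a doctor $x\in I$, and an index $i$. Averaged over the other $k-1$ cells, $F_{-i}$ becomes
$$\tilde F(s)=\prod_{j\ne i}\bigl(1-\phi_j(s)\bigr),\qquad\phi_j(s)=N\int_{J_j}p(x,y)\langle y-s\rangle\,dy .$$
We claim that $\phi_j(s)\le\frac78$ for $s\ge\inf J_i-\frac1{20}$. This is clear if $\inf J_j-\sup J_i<\frac34$.

Otherwise $\sup J_i\le\frac14$. Let $\tilde G$ be the average of $G_{-i}$ for doctor $x_I$, and let $\bar p$ be the average of $p(x_I,\cdot)$ over $J_j$. Since $(a+\frac34)_+\ge\frac43a_+$ for $a\le\frac94$, we have $\tilde G(\inf J_j)\ge\frac43\tilde G(\sup J_i)$. The right side is positive, because $\tilde F(s)>0$ for $s>0$. Replacing $J_i$ by $J_j$ is not profitable, so $\bar p\,\tilde G(\inf J_j)\le\tilde G(\sup J_i)$. Hence $\phi_j\le\bar p\le\frac34$, proving the claim.

Each $\phi_j$ is 1-Lipschitz, so $\ln\tilde F$ is $8k$-Lipschitz on this range. Let $\tilde q(y)=\int_{y-1}^y\tilde F$. For $y<y'$ in $J_i$,
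$$0\le\tilde q(y')-\tilde q(y)\le\frac{\tilde F(y')}N,\qquad\tilde q(y)\ge\int_{y-1/(20k)}^y\tilde F\ge\frac{\tilde F(y')}{20ek}.$$
Summing over tuples and indices gives $\lambda(x,y)\le\lambda(x,y')\le(1+Ck/N)\lambda(x,y)$. Since $z|g'(z)|\le\kappa$, we get $|p(x,y)-p(x,y')|\le Ck/N$ for every $x$.

Thus $V$ varies by at most $Ck^2/N$ on each product of cells, and the lemma follows. ∎

### A.2 Stable Matchings Are Approximate Fixed Points

We use two standard results.

- A function of $m$ independent variables, each of which can change it by at most $B$, deviates from its mean by $\theta$ or more with probability at most $2e^{-2\theta^2/(mB^2)}$ [McD89].
- A sum of independent indicators with means $\pi_i$ is within total variation distance $\max_i\pi_i$ of the Poisson law with the same mean [BH84].

Split $[0,1]$ into $R=N^{20}$ equal *subcells*, and put $\delta=N^{-8}$. Then $R^2\approx n^{0.4}$, $n/R\approx n^{0.8}$ and $\delta^2n\approx n^{0.84}$. By typicality, each subcell holds $(1\pm C/R)n/R$ doctors and $(1\pm C/R)n/(\kappa R)$ hospitals.

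An *edge* is an interview. Its *type* $\tau$ is the pair of subcells containing its endpoints. Given a matching, an edge is *proposed* if its doctor weakly prefers it to her match. Let $n_\tau$ and $a_\tau$ count the proposed and the matched edges of type $\tau$.

The *empirical state* $\hat\lambda$ equals $n_\tau R^2/n$ on the square $\tau$. Hats denote quantities computed from $\hat\lambda$, and $\hat p_\tau$ is the value of $\hat p$ at the center of $\tau$.

**Claim A.1.** *Let $k\le\ln^2n$. Fix a cell strategy, a cell $J$ and a test function $\psi$. With probability at least $1-n^{-9}$, every stable matching satisfies the following.*

(a) *$\|\hat\lambda-\Phi(\hat\lambda)\|_1\le Ck\delta$.*

(b) *The fraction of doctors matched is within $C\delta$ of $\int f\bigl(\int\hat\lambda\,dx\bigr)\,dy$.*

(c) *The averages of $\psi(u_d)$ and of $\psi(\chi_h)$ over the agents in $J$ are within $CN\delta$ of the corresponding limit averages in state $\hat\lambda$.*

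*The same holds if one fixed doctor is deleted, or one fixed hospital accepts nobody.*

*Proof.* **A change of measure.** In the *ideal model*, each doctor draws her tuple of cells as before. For each entry she independently draws a subcell $Y$, with probability proportional to its number of hospitals, and a value uniform on $[\inf Y-1-1/R,\ \sup Y]$. These draws are the *doctor data*. Each edge of type $(X,Y)$ then independently receives a uniform hospital in $Y$ and a score uniform on $[\inf X-1,\ \sup X]$. These are the *hospital data*.

In the true market, all chosen private values exceed $1-1/R$ except with probability $n^{-10}$, by a Chernoff bound. Condition on the tuples and on these numerical values. Each doctor's hospitals in a cell are then a uniform sample without replacement. So the true law of the hospitals, values and scores has density at most $e^{Cnk/R}$ relative to the ideal law. It therefore suffices to bound the ideal failure probability by $\exp(-n^{0.82})$.

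**Patterns.** Given the doctor data, a *pattern* specifies one of two things for each doctor. Either it gives an initial segment of her edges in order of value, with the last accepted and the others rejected, or it declares all her edges rejected. The edges it names are the proposed edges.

A pattern is *valid* if each hospital accepts exactly the $\kappa$ highest-scoring edges proposed to it, or all of them if there are fewer. Every stable matching gives a valid pattern.

Fix arrays $\mathbf n=(n_\tau)$ and $\mathbf a=(a_\tau)$, and let $\pi_\tau=a_\tau/n_\tau$, with $0/0=0$. Consider two experiments.

- *Experiment H.* Draw hospital data for $n_\tau$ edges of each type, and let each hospital accept its best $\kappa$. Let $\mathbf a'$ be the accepted counts.
- *Experiment D.* Draw the doctor data. Each doctor goes down her list until an edge is accepted, each edge of type $\tau$ being accepted independently with probability $\pi_\tau$. Let $\mathbf n'$ be the proposed counts.

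Call a result *unusual* if its count vector is more than $\delta n$ from its mean in $\ell_1$, or if its sum of $\psi$ over the relevant agents in $J$ is more than $\delta n$ from its mean. Apply [McD89] to the $\psi$-sum and to each of the $2^{R^2}$ signed sums of the counts. Each experiment is then unusual with probability at most
$$\beta=2^{R^2+2}\exp(-c\delta^2n/k^2).$$

**Counting valid patterns.** Fix the doctor data and a pattern with counts $(\mathbf n,\mathbf a)$. The hospital data of its proposed edges form Experiment H. Let $E$ be an event for that experiment that is invariant under permuting edges of the same type. By exchangeability,
$$\Pr[\text{valid},\,E]=\frac{\Pr_H[\mathbf a'=\mathbf a,\,E]}{\prod_\tau\binom{n_\tau}{a_\tau}}\le\Pr\nolimits_H[E]\,(nk+1)^{R^2}\prod_\tau\pi_\tau^{a_\tau}(1-\pi_\tau)^{n_\tau-a_\tau}.$$
The inequality holds because $a_\tau$ is a mode of the binomial law with parameters $n_\tau,\pi_\tau$.

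The last product is the probability that Experiment D produces this pattern, given the doctor data. Sum over patterns and average over the doctor data. Do this once with $E$ the unusual event, and once with $E$ certain and the sum restricted to patterns that are unusual for D. The expected number of valid patterns that are unusual on either side is at most $2\beta(nk+1)^{R^2}$.

There are at most $(nk+1)^{2R^2}$ pairs of arrays. So, except with probability $\exp(-n^{0.82})$, no valid pattern is unusual.

**The means in Experiment H.** Consider a hospital in the subcell of $y$. Its number of edges with score above $s$ is a sum of independent indicators, each of mean $O(R/n)$. The total mean lies between $(1-C/R)\kappa\hat\Lambda_y(s)$ and $(1+C/R)\kappa\hat\Lambda_y(s-1/R)$.

By [BH84] and $z|g'(z)|\le\kappa$, the probability that this number is less than $\kappa$ lies in
$$\bigl[\hat A_y(s-1/R)-C/R,\ \hat A_y(s)+C/R\bigr].$$
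This remains true if one edge is omitted. Now integrate over $s$. The mean of $\psi(\chi_h)$ is within $C/R$ of its limit value in state $\hat\lambda$, and an edge of type $\tau$ is accepted with probability $\hat p_\tau\pm C/R$.

This gives the hospital half of (c). It also gives
$$\sum_\tau n_\tau|\pi_\tau-\hat p_\tau|\le2\delta n,$$
which with (1) proves (b).

**The means in Experiment D.** Since $\|\mathbf n-\mathbb E\mathbf n'\|_1\le\delta n$, we have $\sum_\tau\mathbb En'_\tau\,|\pi_\tau-\hat p_\tau|\le3\delta n$. Couple Experiment D with the same experiment using $\hat p_\tau$ in place of $\pi_\tau$. In expectation, at most $3\delta n$ doctors have different histories.

In the latter experiment, each doctor can be coupled with a limit doctor from her subcell, in state $\hat\lambda$. Their subcells, values and acceptances agree except with probability $Ck/R$. This proves the doctor half of (c). It also shows that $\mathbf n/n$ is within $Ck\delta$, in $\ell_1$, of the vector of integrals of $\Phi(\hat\lambda)$ over the squares $\tau$.

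Finally, $\sigma$ is constant on products of subcells, and $q_i$ is $k$-Lipschitz in $x$ and 1-Lipschitz in $y_i$. So $\Phi(\hat\lambda)$ is within $Ck^2/R$, in $L^1$, of its averages over these squares. This proves (a).

Deleting one doctor, or having one hospital accept nobody, changes the total of the means by $O(k)$ and affects nothing else. ∎

### A.3 Proof of Lemma 4.6

By Claim A.1(a) and Lemma 4.1, $\int\Delta\le Ck\delta N$. Each of a doctor's interviews has density at most $N$. So her offers in states $\hat\lambda$ and $\lambda$ can be coupled to agree except with probability $Ck^2N^2\delta$.

Consequently, with probability at least $1-n^{-9}$, the cell averages in Claim A.1(c) are within $N^{-5}$ of their values in the limit outcome. On the same event $\|\hat\lambda-\lambda\|_1\le N^{-5}$, so the total number of proposals is $n(\|\lambda\|_1\pm N^{-5})$. These statements also hold in the two modified markets of Claim A.1.

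**(a)** Exchanging two doctors in the same cell only shifts $2k$ uniform scores, each by at most $1/N$. So it changes the law of the edge data by at most $2k/N$ in total variation.

A hospital has expected degree at most $CD$. So a cell-preserving permutation that moves $j$ hospitals, which only shifts the values on their edges, changes the law by at most $CjD/N$.

Each agent's expectation is therefore within $\zeta$ of its cell average. The limit value for doctors varies by at most $Ck/N$ within a cell. This proves (a).

**(b)** Let $x=r(d)$, and let $\chi_h$ now denote the cutoffs in the market without $d$. By Observation 2.1, whatever list she submits, $d$ can end at $h$ only if her score there exceeds $\chi_h$.

Her chosen set $H$ is independent of that market and of her interview values, so fix it. We may assume $|H|=k$. Her private values are at most $1$, so her value is at most
$$\max\Bigl(\{-2\}\cup\{\bar r(h)-e_h:\ h\in H,\ x-e'_h>\chi_h\}\Bigr),$$
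where $\bar r(h)$ is the top endpoint of $h$'s cell.

By the permutation bound, replacing $H$ by uniformly random distinct hospitals from the same cells changes the expectation by at most $CkD/N$. Drawing them independently costs a further $Ck^2N/n$.

Given the market without $d$, her offers are now independent. An offer from cell $J$ arrives with probability equal to the average of $\langle x-\chi_h\rangle$ over $J$. Except with probability $kn^{-9}$, each of these $k$ averages is within $N^{-5}$ of $N\int_Jp(x,y)\,dy$. Her expected value is thus at most an average of values $V(x,\mathbf y)$, plus $\zeta$. This proves (b).

**(c)** Let $h$ lie in a cell $J$ containing $n_J$ hospitals. Let $\mathcal P$ be the set of doctors who propose to $h$ when it is truthful, and $\mathcal P'$ the set when its list is empty.

By Observation 2.1, the proposers under any list form a subset of $\mathcal P'$. If $\mathcal P=\mathcal P'$, truthfulness gives $h$ its best $\kappa$ doctors from $\mathcal P'$, or all of them, and no list does better. So its expected gain is at most $2\kappa(\mathbb E|\mathcal P'|-\mathbb E|\mathcal P|)$.

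Consider an edge into $J$ in either run. Condition on all tuples, on the chosen private values, and on all other edges. Whether this edge is proposed then depends only on its value, as one sees by running DA with its doctor's list cut just before it.

The hospital of this edge is uniform among those in $J$ that the doctor has not otherwise chosen. Changing that hospital changes the law of the value by at most $1/N$. Since $k/n_J\le1/N$, after averaging over the other edges we get
$$\Pr[\text{proposed, and goes to }h]=\frac{\Pr[\text{proposed}]\pm C/N}{n_J}.$$
There are at most $CDn_J$ edges into $J$ in expectation. So in each run, the expected number of proposals to $h$ equals the expected number into $J$ divided by $n_J$, up to an error $CD/N$.

The proposal sets of the two runs are nested, and their expected sizes differ by at most $3nN^{-5}$. Hence
$$\mathbb E|\mathcal P'|-\mathbb E|\mathcal P|\le CN^{-4}+CD/N ,$$
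which proves (c). ∎

## References

[AA23] M. Allman and I. Ashlagi. Interviewing matching in random markets. arXiv:2305.11350, 2023.

[AASY25] M. Allman, I. Ashlagi, A. Saberi and S. H. Yu. From signaling to interviews in random matching markets. arXiv:2501.14159, 2025.

[AC23] I. Agarwal and R. Cole. Stable matching: choosing which proposals to make. ICALP, 2023.

[ACRS25] I. Ashlagi, J. Chen, M. Roghani and A. Saberi. Stable matching with interviews. ITCS, 2025.

[Arn22] N. Arnosti. A continuum model of stable matching with finite capacities. arXiv:2205.12881, 2022.

[BGR26] M. Babaioff, R. Gil and A. Romm. Efficient interview scheduling for stable matching. arXiv:2602.20358, 2026.

[BH84] A. D. Barbour and P. Hall. On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95, 1984.

[BST17] H. Beyhaghi, D. Saban and É. Tardos. Effect of selfish choices in deferred acceptance with short lists. arXiv:1701.00849, 2017.

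[CJ25] R. Cole and P. Jangir. Distributed interview selection for stable matching in large random markets. arXiv:2506.19345, 2025.

[CS06] H. Chade and L. Smith. Simultaneous search. *Econometrica* 74, 2006.

[GS62] D. Gale and L. S. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69, 1962.

[IM05] N. Immorlica and M. Mahdian. Marriage, honesty, and stability. SODA, 2005.

[KMQ20] Y. Kanoria, S. Min and P. Qian. The competition for partners in matching markets. arXiv:2006.14653, 2020.

[KP09] F. Kojima and P. A. Pathak. Incentives and stability in large two-sided matching markets. *Amer. Econ. Review* 99, 2009.

[Lee16] S. Lee. Incentive compatibility of large centralized matching markets. *Review of Economic Studies* 84, 2016.

[McD89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[Pit89] B. Pittel. The average number of stable matchings. *SIAM J. Discrete Math.* 2, 1989.

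[PS25] A. Potukuchi and S. Singh. Unbalanced random matching markets with partial preferences. ICALP, 2025.
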